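\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Bernstein-Sato Polynomials by Counting Monomials]{Constructibility of Bernstein-Sato Strata\\ by Counting Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix positive integers $n$ and $d$. A.~Leykin proved that the Bernstein-Sato
polynomial divides the space of polynomials of degree at most $d$ in $n$
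variables into constructible sets, that these sets are defined over $\QQ$, and
that an algorithm finds them all. His proof follows Oaku's algorithm through
Gr\"obner basis computations with parameters in Weyl algebras.

We give a short proof of the whole theorem that needs no such computation. To a
polynomial $f$ we attach a monomial ideal whose Hilbert series depends only on
$n$ and $\deg f$, and one of whose generators records the functional equation of
$f$. This bounds the size of the functional equation, so the sets in question are
given by rank conditions on explicit matrices.
\end{abstract}

\maketitle

\section{Introduction}

All fields in this paper have characteristic $0$. For a field $k$ we write
$k[x]=k[x_1,\dots,x_n]$ for the polynomial ring and
$A_n(k)=k\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ for the Weyl
algebra. The Bernstein-Sato polynomial $b_f(s)$ of a non-zero $f\in k[x]$ is the
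monic generator of the ideal of those $b(s)\in k[s]$ that satisfy
\begin{equation}\label{func}
b(s)f^s=Q(x,\partial,s)\cdot f^{s+1}
\end{equation}
for some $Q\in A_n(k)[s]$. As in \cite{Leykin}, we start from two classical facts:
this ideal is non-zero \cite{Bernstein}, and $b_f(s)\in\QQ[s]$ \cite{Kashiwara}.
(The second passes from $\mathbb C$ to any $k$. Indeed, \eqref{func} is linear in
$b$ and $Q$, so field extensions do not change $b_f$, and the coefficients of $f$
generate a field that embeds in $\mathbb C$.)

Let $\PP(n,d;k)$ be the projective space of non-zero polynomials of degree at most
$d$, and let $B(n,d)$ be the set of Bernstein-Sato polynomials of such polynomials
over all fields. G.~Lyubeznik \cite{Lyubeznik} showed that $B(n,d)$ is finite, and
raised the question of the constructibility of the locus
$S(b,k)\subset\PP(n,d;k)$ where $b_f=b$. A.~Leykin \cite{Leykin} answered it with
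the following theorem.
\begin{enumerate}
\item Every $S(b,k)$ is constructible.
\item It is given by equations and inequations over $\QQ$ that do not depend on $k$.
\item An algorithm with input $(n,d)$ returns the finite list $B(n,d)$, together
with such equations and inequations for each member of the list.
\end{enumerate}

The proof in \cite{Leykin} rests on T.~Oaku's algorithm \cite{Oaku}, which finds
$\Ann f^s$ and then $b_f$ by two non-commutative eliminations. Both are carried
out at the generic point of a subvariety of the parameter space and shown to
specialize on an open subset. The process then restarts on each irreducible
component of the complement. The later treatments known to us also specialize
non-commutative Gr\"obner or standard bases. They are due to J.~Brian\c{c}on and
Ph.~Maisonobe \cite{BM}, whose method for $\Ann f^s$ is explained in \cite{ABLMS},
to R.~Bahloul \cite{BahloulLocal} in the local analytic case, and to K.~Nabeshima,
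K.~Ohara and S.~Tajima \cite{NOT}. Clearing denominators in a generic functional
equation, as in \cite{BahloulGlobal}, is easier, but it yields only a multiple of
$b_f$ on each stratum.

We prove (1)--(3), and with them Lyubeznik's theorem, by a dimension count. Let
$\tau$ be the shift $s\mapsto s-1$. Equation \eqref{func} says that
$\tau b(s)-Q(x,\partial,s-1)$ kills $f^s$, and we make two observations about
operators in $\tau,x,\partial,s$ that kill $f^s$. First, their number is known:
for suitable weights, those of weight at most $m$ form a space whose dimension
depends only on $m$, $n$ and $\deg f$. Second, in the lexicographic order
$\tau s^{\deg b_f}$ is minimal, under divisibility, among their initial monomials.
Since only finitely many monomial ideals share a Hilbert series, we obtain a
computable bound for the degrees of $b_f$ and $Q$, valid for all $f$ of degree at
most $d$ over all fields. What remains is a finite system of linear equations.

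Several of the ingredients are old. The shift goes back to B.~Malgrange
\cite{Malgrange}, and adjoining a shift operator to $A_n(k)[s]$ is the basis of
\cite{BM}. The finiteness statement for monomial ideals is
\cite[Corollary 2.2]{Maclagan}; we include a proof because we need it to be
effective. Homogenizing and then bounding generators through the Hilbert function
is a standard way to estimate Gr\"obner bases, used by T.~Dub\'e \cite{Dube} and,
for algebras of solvable type, by M.~Aschenbrenner and Leykin \cite{AL}. Their
general estimates, applied to the elimination algorithms above, offer a longer
route to a degree bound. Our contribution is the pair of observations that makes
both the estimates and the algorithms unnecessary.

\section{Examples and Discussion}

Two examples with $n=1$ and $\deg f=2$ show the construction of
Section~\ref{secBound} at work; the proofs do not depend on them. Give $\partial$
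weight $3$ and give $\tau,x,s$ weight $1$. From an operator killing $f^s$ we keep
the initial monomial for the lexicographic order $\tau>x>\partial>s$, and write
$t,\xi$ in place of $\tau,\partial$. We then pad it with a variable $z$ of weight
$1$ until it has the weight of the whole operator.

\begin{example}
For $f=x^2$ the operators
\[
\tau x^2-1,\qquad 2\tau x(s+1)-\partial,\qquad x\partial-2s,\qquad
4\tau(s+1)(s+\tfrac12)-\partial^2
\]
kill $f^s$. They give the ideal $(tx^2,\ txs,\ x\xi,\ ts^2z^3)$. The fourth
operator is the functional equation for $b_f=(s+1)(s+\frac12)$.
\end{example}

\begin{example}
For $f=x^2+1$ the operators
\[
\tau(x^2+1)-1,\quad 2\tau x(s+1)-\partial,\quad 2\tau(s+1)+x\partial-2s,\quad
(x^2+1)\partial-2xs
\]
kill $f^s$. They give the ideal $(tx^2,\ txs,\ tsz^2,\ x^2\xi)$. The third
operator is the functional equation for $b_f=s+1$.
\end{example}

As $x^2+c$ degenerates to $x^2$, the Bernstein-Sato polynomial jumps. The two
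ideals above nevertheless have the same Hilbert series, $(1-q^3)/(1-q)^4$. Because
we use only this series, we never have to distinguish generic parameters from
special ones, or to decompose a variety into components.

Our aim is a simple proof, and we claim no practical efficiency for the resulting
algorithm. For actual computations the methods of \cite{Leykin} and \cite{NOT}
should be preferred.

\section{Constructible Sets}

A subset of a Noetherian scheme is constructible if it is a finite Boolean
combination of closed subsets. Points need not be closed. We use two standard
facts.

\begin{lem}\label{compact}
Every cover of a Noetherian scheme by constructible sets has a finite subcover.
\end{lem}

\begin{proof}
Otherwise there is a minimal closed set $Z$ not covered by finitely many of the
sets, and $Z$ is irreducible. A member of the cover that contains the generic point
of $Z$ contains a non-empty open subset $U$ of $Z$. By minimality finitely many
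members cover $Z\setminus U$, a contradiction.
\end{proof}

\begin{rem}\label{empty}
One can decide whether a constructible subset of
$\operatorname{Proj}\QQ[a_0,\dots,a_N]$, given by equations and inequations, is
empty. Write it as a finite union of sets $V(g_1,\dots,g_l)\setminus V(h)$. Such a
set is empty iff, for every $i$, the polynomials $g_1,\dots,g_l,1-ya_ih$ generate
the unit ideal of $\QQ[a,y]$. Ideal membership in a commutative polynomial ring
over $\QQ$ is decidable \cite{Hermann}.
\end{rem}

\section{Monomial Ideals}

Fix finitely many commuting variables $y_i$ with positive integer weights $w(y_i)$,
and let $w(u)$ denote the weight of a monomial $u$. We regard a monomial ideal $I$
as a set of monomials closed under multiplication by the variables, so that no
field is involved. Its \emph{Hilbert series} is $H_I(q)=\sum_{u\notin I}q^{w(u)}$.
If $G$ is a finite set of generators of $I$, then inclusion-exclusion gives
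\begin{equation}\label{inclexcl}
H_I(q)=\frac{\sum_{E\subset G}(-1)^{|E|}q^{w(\operatorname{lcm}E)}}
{\prod_i(1-q^{w(y_i)})}.
\end{equation}

\begin{lem}\label{tree}
Let $H\in\QQ(q)$ have no pole at $0$. Only finitely many monomial ideals have
Hilbert series $H$, and their generators can be computed from $H$ and the weights.
\end{lem}

\begin{proof}
Build a tree whose vertices are labelled by monomial ideals, with the empty ideal
at the root. A vertex $I$ with $H_I=H$ has no children. If $H_I\neq H$, let $q^j$ be
the lowest power of $q$ in the series $H_I-H$. The children of $I$ are then the
ideals $I+(u)$, where $u\notin I$ is a monomial of weight $j$. Each vertex has
finitely many children, and by the ascending chain condition there is no infinite
branch. So the tree is finite by K\"onig's lemma, and \eqref{inclexcl} lets us
compute it.

Suppose that $H_\Lambda=H$. If $I\subsetneq\Lambda$ is a vertex, then
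$H_I-H=\sum_{u\in\Lambda\setminus I}q^{w(u)}$, so some child of $I$ is contained in
$\Lambda$. Descending from the root in this way we must reach $\Lambda$. Hence the
ideals sought are the vertices $I$ with $H_I=H$.
\end{proof}

\section{The Degree Bound}\label{secBound}

Let $f\in k[x]$ be non-zero of degree $e$. On the $A_n(k)[s]$-module
$M=k[x,s,1/f]f^s$ define the $k$-linear bijection
\[
\tau\big(g(x,s)f^s\big)=g(x,s-1)f^{s-1}.
\]
It commutes with all $x_i$ and $\partial_i$, and $s\tau=\tau(s+1)$.

We record operators by elements of the commutative polynomial ring
$T=k[t,x,\xi,s]$, where $\xi=(\xi_1,\dots,\xi_n)$. Let $\varphi:T\to M$ be the
$k$-linear map with
\[
\varphi(t^jx^\alpha\xi^\beta s^l)=\tau^jx^\alpha\partial^\beta s^l\cdot f^s.
\]
For $p\in T$ the commutation rules give
\begin{equation}\label{rules}
\begin{aligned}
\tau\,\varphi(p)&=\varphi(tp), &\qquad
\partial_i\,\varphi(p)&=\varphi(\xi_ip+\partial p/\partial x_i),\\
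x_i\,\varphi(p)&=\varphi(x_ip), &
s\,\varphi(p)&=\varphi(sp+t\,\partial p/\partial t).
\end{aligned}
\end{equation}
Write $\ini(p)$ for the largest monomial of $p\neq0$ in the lexicographic order with
\[
t>x_1>\dots>x_n>\xi_1>\dots>\xi_n>s.
\]
Take one more variable $z$ and assign the weights
\begin{equation}\label{weights}
w(t)=w(x_i)=w(s)=w(z)=1,\qquad w(\xi_i)=e+1.
\end{equation}
Let $T_m\subset T$ be spanned by the monomials of weight at most $m$, let
$K_m=T_m\cap\ker\varphi$, and set
\[
\Lambda_f=\{\,\ini(p)\,z^{m-w(\ini(p))}\ :\ m\ge0,\ 0\neq p\in K_m\,\}.
\]

\begin{lem}\label{hilbert}
The set $\Lambda_f$ is a monomial ideal in the variables $t,x,\xi,s,z$, and its
Hilbert series is
\[
H_e(q)=\frac{1-q^{e+1}}{(1-q)^{n+3}}.
\]
\end{lem}

\begin{proof}
Since $K_m\subset K_{m+1}$, we have $z\Lambda_f\subset\Lambda_f$. Let $y$ be any
other variable and let $0\neq p\in K_m$. By \eqref{rules} the kernel of $\varphi$
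contains a polynomial $yp+p'$, where every monomial of $p'$ divides a monomial of
$p$. This polynomial lies in $K_{m+w(y)}$ and has initial monomial $y\ini(p)$. Thus
$y\Lambda_f\subset\Lambda_f$.

Setting $z=1$ identifies the monomials of weight $m$ with the monomials in $T_m$.
Those in $\Lambda_f$ become the initial monomials of elements of $K_m$, and by
Gaussian elimination there are $\dim K_m$ of them. So the coefficient of $q^m$ in
the Hilbert series of $\Lambda_f$ is $\dim T_m-\dim K_m=\dim\varphi(T_m)$.

We claim that $\varphi(T_m)$ equals
\[
M_m=\operatorname{span}_k\{\,x^\alpha s^lf^{s-j}\ :\ j+|\alpha|+l\le m\,\},
\]
where $j,l\ge 0$. The identity $x^\alpha s^lf^{s-j}=\varphi(t^jx^\alpha(s+j)^l)$
shows that $M_m\subset\varphi(T_m)$. Conversely, $f^s\in M_0$, each of $\tau,x_i,s$
maps $M_m$ into $M_{m+1}$, and $\partial_i$ maps $M_m$ into $M_{m+e+1}$ because
\[
\partial_i\cdot x^\alpha s^lf^{s-j}
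=\frac{\partial x^\alpha}{\partial x_i}s^lf^{s-j}
+x^\alpha s^l(s-j)\frac{\partial f}{\partial x_i}f^{s-j-1}.
\]
This proves the claim.

Finally, $M_m$ is the image of the polynomials of degree at most $m$ under the map
$k[t,x,s]\to M$, $g\mapsto g(1/f,x,s)f^s$. The kernel of this map is the principal
ideal generated by $tf-1$, which has degree $e+1$. The dimensions of the spaces of
polynomials of degree at most $m$ in $n+2$ variables have generating function
$(1-q)^{-n-3}$. Therefore $\sum_m(\dim M_m)q^m=H_e(q)$.
\end{proof}

\begin{defn}\label{mu}
For each $e=0,\dots,d$, consider the monomial ideals in $t,x,\xi,s,z$ that have
Hilbert series $H_e$ for the weights \eqref{weights}. Let $\mu=\mu(n,d)$ be the
largest weight of a minimal generator of any of them. By Lemma~\ref{tree} this
number is finite and can be computed from $n$ and $d$.
\end{defn}

The degree of an operator in $A_n(k)[s]$ means its total degree in $x,\partial,s$.

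\begin{thm}\label{bound}
Let $k$ be any field and let $f\in k[x]$ be non-zero of degree at most $d$. Then
$\deg b_f<\mu$, and $b_f(s)f^s=Q\cdot f^{s+1}$ for an operator $Q$ of degree at
most $\mu$.
\end{thm}

\begin{proof}
Up to a scalar, the elements of $T$ with initial monomial $ts^l$ are exactly the
polynomials $tc(s)-g(x,\xi,s)$ with $c$ monic of degree $l$. Writing operators with
the $x$'s to the left of the $\partial$'s, we have
\begin{equation}\label{key}
\varphi(tc-g)=\tau\big(c(s)f^s-g(x,\partial,s+1)\cdot f^{s+1}\big).
\end{equation}
So $tc-g\in\ker\varphi$ iff $c$ satisfies \eqref{func} with $Q=g(x,\partial,s+1)$.

Let $r=\deg b_f$. By \eqref{key}, $\Lambda_f$ contains $ts^rz^i$ for some $i$. This
monomial is divisible by a minimal generator of $\Lambda_f$, whose weight is at
most $\mu$ by Lemma~\ref{hilbert}. Hence there is a non-zero $p\in K_\mu$ such that
$\ini(p)$ divides $ts^r$. If $\ini(p)$ were $s^l$, then $p$ would lie in $k[s]$ and
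$\varphi(p)=pf^s$ would not vanish. So $\ini(p)=ts^l$ with $l\le r$, and after
scaling $p=tc-g$ as above. By \eqref{key}, $b_f$ divides $c$, so $c=b_f$. Since
$p\in T_\mu$, we have $r+1\le\mu$, and $Q=g(x,\partial,s+1)$ has degree at most
$\mu$.
\end{proof}

\section{The Main Results}

Let $F=\sum_{|\alpha|\le d}a_\alpha x^\alpha$ have indeterminate coefficients, so
that $\PP(n,d;k)=\operatorname{Proj}k[a]$. For a point $P$ of this space, that is,
a relevant homogeneous prime of $k[a]$, let $F_P\neq0$ be the image of $F$ in
$\operatorname{Frac}(k[a]/P)[x]$.

\begin{defn}
For a monic $b\in\QQ[s]$ put $S(b,k)=\{P\in\PP(n,d;k):b_{F_P}=b\}$.
\end{defn}

Let $u$ run over the operators $x^\alpha\partial^\beta s^l$ of degree at most
$\mu=\mu(n,d)$. The chain rule gives explicit polynomials $v_u\in\mathbb Z[a,x,s]$,
homogeneous of degree $\mu+1$ in $a$, such that
\[
u\cdot F^{s+1}=v_uF^{s-\mu}.
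\]
These identities persist when $a$ is replaced by the coefficients of a non-zero
polynomial over any field. For $c_1,\dots,c_r\in\QQ[s]$ let $W(c_1,\dots,c_r)$ be
the matrix over $\QQ[a]$ whose columns are the coefficient vectors, with respect to
the monomials in $x$ and $s$, of all the $v_u$ and of $c_1F^\mu,\dots,c_rF^\mu$.
When $r=0$ we write $W$. Each column is homogeneous in $a$, so every minor is
homogeneous.

\begin{thm}\label{main}
Let $b\in\QQ[s]$ be monic of degree $r$. A non-zero polynomial $f$ of degree at
most $d$, over any field, has $b_f=b$ iff its coefficients satisfy
\begin{equation}\label{ranks}
\rank W(b)=\rank W,\qquad \rank W(1,s,\dots,s^{r-1})=\rank W+r.
\end{equation}
Consequently $S(b,k)$ is constructible, and it is given by equations and
inequations over $\QQ$ that do not depend on $k$.
\end{thm}

\begin{proof}
Substitute the coefficients of $f$ for $a$. Let $C$ be the space of polynomials
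$c(s)$, over the field of $f$, for which $cf^\mu$ lies in the linear span of the
$v_u$. These are the polynomials that satisfy \eqref{func} with an operator of
degree at most $\mu$. All of them are multiples of $b_f$, and $b_f\in C$ by
Theorem~\ref{bound}. So $b=b_f$ iff $C$ contains $b$ and contains no non-zero
polynomial of degree less than $r$. These are the two conditions \eqref{ranks}.

Conditions \eqref{ranks} are a finite Boolean combination of conditions $h=0$,
where $h\in\QQ[a]$ is a minor of one of the three matrices. Such an $h$ vanishes at
the coefficients of $F_P$ iff $h\in P$. Taking $f=F_P$ gives the last assertion.
\end{proof}

\begin{cor}\label{finite}
The set $B(n,d)$ consists of the $b$ with $S(b,\QQ)\neq\emptyset$, and it is finite.
\end{cor}

\begin{proof}
If $P\in S(b,\QQ)$, then $b=b_{F_P}\in B(n,d)$. Conversely, let $b=b_f$ with
$f\in k[x]$ of degree at most $d$. By Theorem~\ref{main} the point of $\PP(n,d;k)$
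given by $f$ lies in $S(b,k)$, which is the preimage of $S(b,\QQ)$. The sets
$S(b,\QQ)$ are constructible and disjoint, and they cover $\PP(n,d;\QQ)$ because
every $b_{F_P}$ lies in $\QQ[s]$. By Lemma~\ref{compact} only finitely many are
non-empty.
\end{proof}

\begin{algorithm}\label{alg}
Input: $n,d\in\mathbb N$.

Output: the list $L$ of all pairs $(b,S(b,\QQ))$ with $b\in B(n,d)$.
\begin{enumerate}
\item Compute $\mu(n,d)$ by Lemma~\ref{tree}, form the $v_u$, and set
$L:=\emptyset$.
\item Take the next $b$ in a fixed enumeration of the monic polynomials in
$\QQ[s]$. Use the minors in \eqref{ranks} to write $S(b,\QQ)$ as a finite union of
locally closed sets. If it is non-empty, add $(b,S(b,\QQ))$ to $L$.
\item If the sets in $L$ cover $\PP(n,d;\QQ)$, return $L$. Otherwise go to step (2).
\end{enumerate}
\end{algorithm}

\begin{thm}
Algorithm~\ref{alg} terminates with the stated output. The equations and
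inequations it returns describe $S(b,k)$ for every field $k$.
\end{thm}

\begin{proof}
The tests in steps (2) and (3) are effective by Remark~\ref{empty}. The sets
$S(b,\QQ)$ with $b\in B(n,d)$ are non-empty and partition $\PP(n,d;\QQ)$. So the
algorithm stops exactly when all of $B(n,d)$ has been enumerated, and this takes
finitely many steps by Corollary~\ref{finite}. The last assertion is part of
Theorem~\ref{main}.
\end{proof}

This completes the proof of statements (1)--(3) of the introduction.

\begin{rem}
The matrix $W$ also gives the description of $\Ann f^s\subset A_n(k)[s]$ in
families that is called quasi-definitive in \cite{Leykin}. Suppose that
$0\neq g\in k[x,\xi,s]$ and $\varphi(g)=0$. As in the proof of
Theorem~\ref{bound}, there is a non-zero $p\in K_\mu$ with $\ini(p)$ dividing
$\ini(g)$, and $p$ is free of $t$ because $\ini(p)$ is. Subtracting a left multiple
of $p(x,\partial,s)$ from $g(x,\partial,s)$ lowers the initial monomial. By
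induction, $\Ann f^s$ is generated by its elements of degree at most $\mu$.

After the substitution $s\mapsto s+1$, these elements form the kernel of $W$
evaluated at $f$. Now $\PP(n,d;k)$ is covered by finitely many locally closed sets,
on each of which a fixed minor of $W$ is non-zero and all larger minors vanish. On
such a set Cramer's rule gives a basis of the kernel with entries in
$\mathbb Z[a]$, and hence generators of $\Ann f^s$.
\end{rem}

\end{document}
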